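\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Gt}{\mathcal G_\tau}
\newcommand{\Gm}{\widetilde{\mathcal G}_\tau}
\newcommand{\gR}{\mathcal R}
\newcommand{\prol}{\mathrm{pr}^{(n)}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\bf\Large Short Proofs of the Symmetry Theorems for\\[1mm]
Differential Equations in Colombeau Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

{\small {\bf Abstract.} We give short proofs of the two main results of
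Kunzinger and Oberguggenberger on group analysis in Colombeau algebras: the
transfer of classical symmetries to generalized solutions, and the
infinitesimal criterion for generalized group actions. The first follows by
subtracting a negligible monomial from a representative of the solution. No
factorization of the equation and no estimate of the prolonged action is needed.
The second follows by comparing the group action with a classical integral
curve. This uses no theory of generalized ordinary differential equations, and
it shows that the completeness and flow hypotheses of the criterion can be
omitted.}

\section{Introduction}

Group analysis of linear differential equations in spaces of distributions goes
back to Meth\'ee, Tengstrand, Szmydt, Ziemian, Berest and Ibragimov (see the
references in \cite{KO}). Nonlinear equations call for an algebra of generalized
functions. After first steps in \cite{OR}, Kunzinger and Oberguggenberger
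\cite{KO} built such a theory in the algebras of Colombeau \cite{C}; a textbook
account is \cite[Ch.~4]{book}. Their paper has two main results. The
\emph{transfer theorem} \cite[Thm.~3.8]{KO} says that slowly increasing
classical symmetries of an equation with an isolated term preserve its
generalized solutions. It has a companion for linear systems
\cite[Thm.~3.11]{KO}. The \emph{infinitesimal criterion}
\cite[Thms.~4.7, 4.16]{KO} says that Lie's condition $\prol X(\Delta)=0$ on
$\{\Delta=0\}$ still yields symmetries when both the equation and the group
action are generalized functions.

In both cases the difficulty is that representatives satisfy their equations
only up to negligible errors. For the transfer theorem, \cite{KO} factorizes the
transformed equation, derives an integral formula for the factor, and bounds it
by estimating the prolonged action with Fa\`a di Bruno's formula. \DJ api\'c,
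Kunzinger and Pilipovi\'c \cite[Sec.~2]{DKP} extend this method to a class of
systems wider than the one in our Theorem \ref{transfer}. For the infinitesimal
criterion, \cite{KO} lifts the flow of a reduced system to $\{\Delta=0\}$ and
appeals to uniqueness for generalized ODEs. Both the existence of that flow and
the uniqueness ($\G$-completeness) are hypotheses. The version on manifolds by
Konjik and Kunzinger \cite[Thm.~5.2]{KK} assumes strict $\G$-completeness
together with a linear growth bound or a logarithmic gradient bound.

We replace these steps by two observations. First, a classical symmetry acts on
each jet separately. It is therefore enough to make the equation exact at one
point at a time, and a monomial with negligible coefficient does this. Second,
the derivatives of a generalized group action are moderate by definition. A
negligible error thus stays negligible if it is propagated by the action itself,
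however large the gradient of the generator may be. The device used for this,
differentiating $s\mapsto\Phi(t-s,z(s))$, is the classical one behind the
Alekseev--Gr\"obner formula \cite[Sec.~I.14]{HNW}. We have not found either
argument in the literature on Colombeau symmetries.

Section \ref{col} collects the facts on Colombeau algebras that we use. Section
\ref{cls} proves the transfer theorem and its linear companion, and Section
\ref{gga} proves the infinitesimal criterion. These two sections are independent
of each other, and no result of \cite{KO} is used.

Our notation is essentially that of \cite{Olv}. There are $p$ independent
variables $x$ and $q$ dependent variables $u$. The $n$-jet space $\R^N$ has
coordinates $z=(x,u^{(n)})$, where $u^{(n)}$ lists the $u^\alpha_J$ with
$1\le\alpha\le q$, $J\in\N_0^p$, $|J|\le n$. For a function $u$ and a system
$\Delta=(\Delta_1,\dots,\Delta_l)$ on $\R^N$ we write
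\[
ju(x)=(x,\prol u(x)),\qquad \Delta[u]=\Delta\circ ju ,
\]
so that the differential equation reads $\Delta[u]=0$. A map
$F=(F_1,\dots,F_l)$ is \emph{solved} for the coordinates $z_{k_1},\dots,z_{k_l}$
if $\partial F_\mu/\partial z_{k_\nu}\equiv\delta_{\mu\nu}$ for all $\mu,\nu$.

\section{Colombeau algebras}\label{col}

We recall the definitions from \cite[Sec.~1.2]{book}. A net of numbers or
vectors, indexed by $\eps\in(0,1]$, is \emph{moderate} if it is $O(\eps^{-m})$
for some $m$, and \emph{negligible} if it is $O(\eps^r)$ for every $r$, as
$\eps\to0$. A net of smooth functions on an open set $\Omega$ is moderate
(negligible) if the maximum of each derivative on each compact set is. Moderate
modulo negligible nets form the ring $\gR$ of generalized numbers and the algebra
$\G(\Omega)$, respectively. Classes are written $[u_\eps]$, and
$\gR_c\subset\gR$ consists of the classes of bounded nets.

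A smooth function $H(x,w)$ is \emph{slowly increasing in $w$} if each of its
derivatives is polynomially bounded in $w$, uniformly for $x$ in compact sets.
The calculus in $\G$ rests on the following rule.
\begin{itemize}
\item[(S)] Differentiation, composition $u\mapsto u\circ\chi$ with a fixed smooth
map, and substitution $u\mapsto H(\cdot,u(\cdot))$ into a slowly increasing
function preserve moderateness. If two moderate nets differ by a negligible net,
then so do their images.
\end{itemize}
This follows from the chain rule and the identity
\[
H(x,v)-H(x,u)=\int_0^1\partial_wH(x,u+\theta(v-u))\,d\theta\cdot(v-u).
\]

The algebra $\Gm(\R^k\times\R^d)$ consists of the nets $f_\eps(\eta,x)$ of smooth
functions such that for every multi-index $\beta$ and every $T$ there is an $m$
with
\begin{equation}\label{temp}
|\partial^\beta f_\eps(\eta,x)|\le\eps^{-m}(1+|x|)^m
\qquad(|\eta|\le T,\ x\in\R^d,\ \eps\text{ small}),
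\end{equation}
modulo those for which, with a suitable $m$, the factor $\eps^{-m}$ can be
replaced by every power $\eps^r$. For $k=0$ this is the tempered algebra
$\Gt(\R^d)$, and for $d=0$ it is $\G(\R^k)$. By the same computation as for (S),
generalized functions can be substituted for the variable $x$. In particular $f$
has a value $[f_\eps(\eta_\eps,x_\eps)]\in\gR$ at each generalized point
$(\eta,x)\in\gR_c^k\times\gR^d$. The next lemma is due to \cite{point}. We include
a proof to keep the paper self-contained; its second step is that of
\cite[Thm.~1.2.3]{book}.

\begin{lemma}\label{pv}
If $f\in\Gm(\R^k\times\R^d)$ vanishes on $\gR_c^k\times\gR^d$, then $f=0$.
\end{lemma}

\begin{proof}
For $r\in\N$ let $\|f_\eps\|_r$ be the maximum of $|f_\eps|$ on
$\{|\eta|\le r,\ |x|\le\eps^{-r}\}$. The maximizers form a generalized point, so
$\|f_\eps\|_r$ is negligible. For $s\in\N$ and $\eps\le1/2$, Taylor's formula
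with step $\eps^s$ gives
\[
\|\partial_if_\eps\|_r\le2\eps^{-s}\|f_\eps\|_{r+1}
+\eps^s\|\partial_i^2f_\eps\|_{r+1}.
\]
The last norm is moderate and $s$ is arbitrary. By induction, all
$\|\partial^\beta f_\eps\|_r$ are negligible. Now take $\beta,T,m$ as in
\eqref{temp} and any $r\ge T$. Then
$|\partial^\beta f_\eps|\le\eps^{r-m}(1+|x|)^{m+1}$ for $|\eta|\le T$ and small
$\eps$. For $|x|\le\eps^{-r}$ this has just been shown, and for $|x|>\eps^{-r}$
it follows from \eqref{temp}.
\end{proof}

\section{Transfer of Classical Symmetries}\label{cls}

\subsection{Correction at a Point}

In Section \ref{cls} the system $\Delta$ is smooth and slowly increasing in
$u^{(n)}$, so that $\Delta[U]$ is defined for $U\in\G(\Omega)^q$.

\begin{definition}
A projectable transformation $g(x,u)=(\Xi(x),\Psi(x,u))$, with $\Xi$ a
diffeomorphism of $\Omega$ onto $\Xi(\Omega)$, is slowly increasing if $\Psi$ is
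slowly increasing in $u$. It acts on smooth functions by
$gu=\Psi(\cdot,u(\cdot))\circ\Xi^{-1}$, and on $U=[u_\eps]\in\G(\Omega)^q$ by
$gU=[gu_\eps]$.
\end{definition}

We call $g$ a \emph{classical symmetry} if $\prol g$ maps zeros of $\Delta$ to
zeros of $\Delta$. In other words, for every smooth $u$ and every point $a$,
\begin{equation}\label{sym}
\Delta[u](a)=0\quad\Longrightarrow\quad\Delta[gu](\Xi(a))=0 .
\end{equation}
This is the sense in which the term is used in \cite[Thm.~3.8]{KO}; see the
discussion preceding that theorem. For a locally solvable system every zero of
$\Delta$ is the jet of a solution, and \eqref{sym} just says that $g$ maps
solutions to solutions.

\begin{theorem}\label{transfer}
Suppose that $\partial\Delta_\mu/\partial z_{k_\nu}\equiv c\,\delta_{\mu\nu}$ for
a constant $c\ne0$ and indices $k_1,\dots,k_l>p$. Let $g$ be a slowly increasing
classical symmetry. If $U\in\G(\Omega)^q$ solves $\Delta[U]=0$, then
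$\Delta[gU]=0$.
\end{theorem}

The case $l=1$, applied to each element of a group, is \cite[Thm.~3.8]{KO}.

\begin{proof}
Write $z_{k_\nu}=u^{\alpha_\nu}_{J_\nu}$ and let $e_1,\dots,e_q$ be the standard
basis of $\R^q$. The residual $r_\eps=\Delta[u_\eps]$ is negligible. For
$a\in\Omega$ put
\[
v_{\eps,a}(x)=u_\eps(x)-\sum_{\nu=1}^l\frac{r_{\eps,\nu}(a)}{c}\,
\frac{(x-a)^{J_\nu}}{J_\nu!}\,e_{\alpha_\nu}.
\]
At $x=a$ this lowers each jet coordinate $z_{k_\nu}$ by $r_{\eps,\nu}(a)/c$ and
changes no other. Hence $\Delta[v_{\eps,a}](a)=0$, and by \eqref{sym}
\begin{equation}\label{exact}
\Delta[gv_{\eps,a}](\Xi(a))=0\qquad\text{for all $\eps$ and $a$.}
\end{equation}
As a function of $(a,x)$, the difference $v_{\eps,a}(x)-u_\eps(x)$ is negligible
on $\Omega\times\Omega$. By (S), the net
$\Delta[gv_{\eps,a}](y)-\Delta[gu_\eps](y)$ is negligible as a function of
$(a,y)$. Put $a=\Xi^{-1}(y)$. The first term vanishes by \eqref{exact}, so
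$\Delta[gu_\eps]$ is negligible.
\end{proof}

\begin{remark}
If $g$ is given only on an open set $\mathcal M\subset\Omega\times\R^q$, the
theorem concerns those $U$ for which $gU$ is defined: for every representative
and every compact $K\subset\Omega$, the graph of $u_\eps$ over $K$ lies in
$\mathcal M$ for small $\eps$. The same then holds for all the functions
$u_\eps+\theta(v_{\eps,a}-u_\eps)$, uniformly in $a\in K$ and $\theta\in[0,1]$,
since offending values $a_\eps,\theta_\eps$ would give a representative of $U$
that leaves $\mathcal M$. So the proof applies on each compact set for small
$\eps$.
\end{remark}

\begin{example}
For $u_t+uu_x=0$ and $a=(x_0,t_0)$, the corrected function is
$u_\eps(x,t)-r_\eps(x_0,t_0)(t-t_0)$. It need not solve the equation anywhere
except at $a$, and it serves for all symmetries at once.
\end{example}

\subsection{Correction on the Whole Domain}

For a surjective linear operator the residual can be removed everywhere. This
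idea is taken from \cite{OR} and \cite[Sec.~3.2]{KO}. The proof in \cite{KO}
obtains a continuous homogeneous right inverse from Michael's selection theory.
The open mapping theorem is enough.

\begin{theorem}\label{linear}
Let $\Delta[u]=Lu-b$, where the linear differential operator
$L:\mathcal C^\infty(\Omega)^q\to\mathcal C^\infty(\Omega)^l$ is onto. Every
solution $U\in\G(\Omega)^q$ has a representative consisting of smooth solutions.
Hence a slowly increasing transformation that maps smooth solutions to solutions
also maps $U$ to a solution.
\end{theorem}

\begin{proof}
Let $\pi_1\le\pi_2\le\cdots$ be seminorms defining the topology of
$\mathcal C^\infty(\Omega)^q$, and let $r_\eps=Lu_\eps-b$. Since $L$ is open and
$\eps^{-k}r_\eps\to0$, there are $\eps_k\downarrow0$ with
$\eps^{-k}r_\eps\in L(\{\pi_k<1\})$ for $\eps\le\eps_k$. So we can choose $w_\eps$
with $Lw_\eps=r_\eps$ for all $\eps$ and $\pi_k(w_\eps)<\eps^k$ for
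$\eps_{k+1}<\eps\le\eps_k$. This net is negligible, and $u_\eps-w_\eps$ is the
required representative.
\end{proof}

\section{Generalized Group Actions}\label{gga}

\subsection{Symmetries of Algebraic Equations}

The following notions are those of \cite[Sec.~4.1]{KO}, except that we attach no
completeness requirement to the generator.

\begin{definition}
A generalized group action on $\R^d$ is a $\Phi\in\Gm(\R\times\R^d)^d$ with
$\Phi(0,x)=x$ in $\Gt(\R^d)^d$ and $\Phi(\eta+\mu,x)=\Phi(\eta,\Phi(\mu,x))$ in
$\Gm(\R^2\times\R^d)^d$. Its generator is $X=\sum\xi_i\partial_{x_i}$, where
$\xi=\partial_\eta\Phi(0,\cdot)$. A zero of $F\in\Gt(\R^d)^l$ is a point
$a\in\gR^d$ with $F(a)=0$. We call $\Phi$ a symmetry group of $F=0$ if
$\Phi(\eta,a)$ is a zero for every zero $a$ and every $\eta\in\gR_c$.
\end{definition}

Differentiating the group law with respect to $\mu$ at $\mu=0$ gives
\begin{equation}\label{back}
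\partial_\eta\Phi(\eta,x)=D_x\Phi(\eta,x)\,\xi(x).
\end{equation}
We say that $F$ has \emph{maximal rank} if $DF\cdot B$ is the identity matrix for
some $B\in\Gt(\R^d)^{d\times l}$. If $F$ is solved for $l$ coordinates, the
corresponding unit vectors serve as the columns of $B$. This covers the function
$F=x_i-f(x_1,\dots,x_{i-1},x_{i+1},\dots,x_d)$ of \cite[Thm.~4.7]{KO}.

\begin{theorem}\label{alg}
Let $\Phi$ be a generalized group action on $\R^d$ with generator $X$, and let
$F\in\Gt(\R^d)^l$ have maximal rank. Then $\Phi$ is a symmetry group of $F=0$ if
and only if $X(F)$ vanishes at every zero of $F$.
\end{theorem}

\begin{proof}
If $\Phi$ is a symmetry group and $a$ is a zero, then $F(\Phi(\cdot,a))=0$ in
$\G(\R)^l$ by Lemma \ref{pv}. Its derivative at $0$ is $X(F)(a)$.

For the converse put $\zeta=\xi-B\,X(F)$. Then $DF\cdot\zeta=0$, and $\zeta=\xi$
at every zero of $F$. Fix a zero $a=[a_\eps]$ and $\eta=[\eta_\eps]\in\gR_c$. Let
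$z_\eps$ be the maximal classical solution of
\[
\dot z=\zeta_\eps(z),\qquad z(0)=a_\eps .
\]
Follow it from time $0$ towards $\eta_\eps$, and stop at the first time $t_\eps$
at which
\[
t=\eta_\eps\qquad\text{or}\qquad|z_\eps(t)-\Phi_\eps(t,a_\eps)|\ge1 .
\]
The solution cannot blow up earlier, and it is uniformly moderate on the interval
$I_\eps$ between $0$ and $t_\eps$, because $\Phi_\eps(\cdot,a_\eps)$ is. So the
derivative $(DF_\eps\cdot\zeta_\eps)(z_\eps)$ of $F_\eps(z_\eps)$ is uniformly
negligible on $I_\eps$. As $F(a)=0$,
\begin{equation}\label{zero}
[z_\eps(s_\eps)]\text{ is a zero of $F$ for every choice of }s_\eps\in I_\eps .
\end{equation}
The mean value inequality for $s\mapsto\Phi_\eps(t_\eps-s,z_\eps(s))$ gives
$s_\eps\in I_\eps$ with
\[
\bigl|\Phi_\eps(0,z_\eps(t_\eps))-\Phi_\eps(t_\eps,a_\eps)\bigr|
\le|t_\eps|\,\bigl|(D_x\Phi_\eps\,\zeta_\eps-\partial_\eta\Phi_\eps)
(t_\eps-s_\eps,z_\eps(s_\eps))\bigr| .
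\]
By \eqref{zero} we have $\zeta=\xi$ at $[z_\eps(s_\eps)]$, so the right hand side
is negligible by \eqref{back}. Since $\Phi(0,\cdot)$ is the identity,
$z_\eps(t_\eps)-\Phi_\eps(t_\eps,a_\eps)$ is negligible. In particular its norm
is less than $1$ for small $\eps$, which forces $t_\eps=\eta_\eps$. Thus
$\Phi(\eta,a)=[z_\eps(t_\eps)]$, and this is a zero by \eqref{zero}.
\end{proof}

\begin{remark}
In \cite{KO} the generator is assumed to be $\G$-complete: the equation
$\dot\gamma=\xi(\gamma)$ must have exactly one solution in $\G(\R)^d$ for each
prescribed value $\gamma(t_0)\in\gR^d$. We did not use this, and in fact it
always holds. The curve $\Phi(t-t_0,\gamma(t_0))$ is a solution by the group law.
It is the only one, because by \eqref{back} the derivative of
$\Phi(-t,\gamma(t))$ vanishes for every solution $\gamma$.
\end{remark}

\subsection{Symmetries of Differential Equations}

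Now let $\Phi$ be a \emph{projectable} generalized group action on
$\R^p\times\R^q$, that is, $\Phi(\eta,(x,u))=(\Xi_\eta(x),\Psi_\eta(x,u))$. For
$\eta\in\gR_c$ it acts on $U\in\Gt(\R^p)^q$ by
\[
\Phi_\eta U=\Psi_\eta(\cdot,U(\cdot))\circ\Xi_{-\eta}.
\]
The group law gives $\Xi_{-\eta}\circ\Xi_\eta=\mathrm{id}$, $\Phi_0U=U$ and
$\Phi_\eta\Phi_\mu U=\Phi_{\eta+\mu}U$. The passage to jet space is the classical
one, as in \cite[Sec.~2.3]{Olv} and \cite[Sec.~4.2]{KO}. It amounts to one
identity.

\begin{lemma}\label{prolong}
There is a unique generalized group action $P$ on $\R^N$ such that, for all
$U\in\Gt(\R^p)^q$,
\begin{equation}\label{jet}
P(\eta,jU(x))=j(\Phi_\eta U)(\Xi_\eta(x)).
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, each derivative of $\Phi_\eta U$ of order at most $n$ at
$\Xi_\eta(x)$ is a universal polynomial in the derivatives of $\Xi_{-\eta}$ at
$\Xi_\eta(x)$, those of $\Psi_\eta$ at $(x,U(x))$, and the entries of $jU(x)$.
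This defines $P\in\Gm(\R\times\R^N)^N$ satisfying \eqref{jet}. Every $z\in\gR^N$
has the form $jU(x)$, with $U$ a Taylor polynomial with generalized coefficients.
Hence \eqref{jet} determines all values of $P$, and it gives $P(0,z)=z$ and
\[
P(\eta,P(\mu,z))=j(\Phi_\eta\Phi_\mu U)(\Xi_\eta(\Xi_\mu(x)))=P(\eta+\mu,z)
\]
for $\eta,\mu\in\gR_c$. Now apply Lemma \ref{pv}.
\end{proof}

For Taylor polynomials $U$, formula \eqref{jet} is the definition of $\prol\Phi$
in \cite{KO}. So $P=\prol\Phi$, and its generator is by definition $\prol X$.

\begin{theorem}\label{lie}
Let $\Delta\in\Gt(\R^N)^l$ have maximal rank, for instance let it be solved for
$l$ coordinates. Let $\Phi$ be a projectable generalized group action with
generator $X$, and suppose that
\[
\prol X(\Delta)(z)=0\qquad\text{for all $z\in\gR^N$ with }\Delta(z)=0 .
\]
If $U\in\Gt(\R^p)^q$ solves $\Delta[U]=0$, then so does $\Phi_\eta U$ for every
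$\eta\in\gR_c$.
\end{theorem}

\begin{proof}
Let $y\in\gR^p$ and $x=\Xi_{-\eta}(y)$. The point $jU(x)$ is a zero of $\Delta$.
By Theorem \ref{alg} applied to $P$, so is $P(\eta,jU(x))=j(\Phi_\eta U)(y)$. Thus
$\Delta[\Phi_\eta U]$ vanishes on $\gR^p$, and Lemma \ref{pv} finishes the proof.
\end{proof}

This is \cite[Thm.~4.16]{KO} without the assumptions that $\Phi$ and $\prol\Phi$
be $\G$-complete and that the reduced system have a flow.

\begin{remark}
(i) The structural hypothesis of \cite[Thm.~4.16]{KO} is stated by reference to
the scalar case. For $l>1$, Theorem \ref{lie} covers systems solved jointly for
$l$ coordinates. It also covers triangular systems as in \cite[Sec.~5]{KK}, since
a unitriangular block of $D\Delta$ is invertible over $\Gt$. If all hypotheses
are imposed on each equation separately, one applies the case $l=1$ to each. One
cannot merely assume each equation solved separately and test $\prol X$ on the
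common zeros: $\Delta=(u,u-v^2)$ with $X=\partial_v$ is a counterexample.

(ii) The prolongation formula \cite[Thm.~4.17]{KO} also follows from \eqref{jet}.
For $X=\sum\xi_i\partial_{x_i}+\sum\psi_\alpha\partial_{u^\alpha}$, the derivative
of $\Phi_\eta U$ at $\eta=0$ is $\psi(\cdot,U)-\sum\xi_i\partial_iU$.
Differentiating \eqref{jet} at $\eta=0$ therefore shows that the coefficient of
$\partial_{u^\alpha_J}$ in $\prol X$ is
\[
D_J\Bigl(\psi_\alpha-\sum_i\xi_iu^\alpha_i\Bigr)+\sum_i\xi_iu^\alpha_{J,i},
\]
where $D_J$ is the total derivative and a subscript $i$ on $u^\alpha$ denotes one
further derivative in $x_i$.
\end{remark}

\begin{example}
Write $w=u+iv$ and let $h\in\Gt(\R^2)$ be real. The system
\[
\Delta=w_t-i\,h(x,|w|^2)\,w=0
\]
is solved for $u_t,v_t$. Let $\delta=[\eps^{-1}\rho(\cdot/\eps)]$ with a real
mollifier $\rho$. Then $w\mapsto e^{i\eta\delta(x)}w$ is a generalized group
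action, and $\mathrm{pr}^{(1)}X(\Delta)=i\delta\,\Delta$. The gradient of $X$
grows like a power of $1/\eps$, so the logarithmic test for $\G$-completeness
quoted in \cite{KO} is not available. Theorem \ref{lie} applies with nothing
further to check.
\end{example}

\end{document}
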